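\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\CG{C_{\phi\tilde G}}
\def\CGb{\bar C_{\phi\tilde G}}

\title{Bounds on CP-violating Higgs-gluon interactions:\\ the electron EDM from light-quark loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CP-violating Higgs-gluon coupling induces an electric dipole moment of the electron (eEDM) through three-loop diagrams to which every quark flavour contributes, whether or not it couples to the Higgs boson. We compute the double and single logarithms of these diagrams analytically. Light quarks dominate, and they reverse the sign of the top-quark effect considered previously. For a standard electron Yukawa coupling and a new-physics scale of 1~TeV, existing data imply $v^2|\CG|<3.9\cdot10^{-4}$ after allowing for estimated theory errors. For vanishing light-quark Yukawa couplings this improves the published neutron EDM limit by a factor of more than 70. We also obtain the two-loop matching onto the Weinberg operator to all orders in $m_h^2/m_t^2$, and correct one coefficient of its known expansion.
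\end{abstract}

\section{Motivation}

In the standard model effective field theory (SMEFT), CP violation in the coupling of the Higgs boson to gluons is described by
\beq\label{eq:op}
{\cal L}_{\phi\tilde G}=-g_s^2\,\phi^\dagger\phi\,\tilde G^a_{\mu\nu}G^{a\,\mu\nu}\,\CG\,,\qquad \CGb=v^2\CG\,,
\eeq
where $\tilde G^{a\,\mu\nu}=\frac12\epsilon^{\mu\nu\rho\lambda}G^a_{\rho\lambda}$ and $v\simeq246$~GeV. This interaction is probed by $pp\to h+2j$ production~\cite{Bern} and by hadronic electric dipole moments (EDMs)~\cite{Chien,Cir}. The hadronic limits rest mainly on one-loop graphs proportional to $\kappa_u$ and $\kappa_d$, where $\kappa_f$ is the Higgs coupling of the fermion $f$ in units of its standard model (SM) value.

Haisch and Hala~\cite{HH} pointed out that these couplings are unmeasured and may vanish. They computed the top-quark contributions to the neutron EDM (nEDM) that survive in this case, and obtained
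\beq\label{eq:HH}
|\CGb|<2.9\cdot10^{-2}
\eeq
at 95\% confidence level (CL). With the later nEDM measurement~\cite{Abel} this number becomes $1.8\cdot10^{-2}$.

The electron EDM (eEDM) is measured far more precisely. It feels~(\ref{eq:op}) only at three loops, however, which is beyond the order of the systematic SMEFT studies~\cite{Panico,Ardu}. One contribution was included by Chien et al.~\cite{Chien}: the operator~(\ref{eq:op}) mixes into a pseudoscalar top-quark Yukawa coupling, which then enters a Barr--Zee graph~\cite{BZ}. In our normalisation their result reads $|d_e/e|\simeq3.8\cdot10^{-27}\,{\rm cm}\,|\CGb|$, and it gave no significant constraint at the time.

This chain is not the leading effect. The two gluons of~(\ref{eq:op}) can turn into two photons through a loop of any quark, and this transition needs neither a quark mass nor a quark Yukawa coupling. The mechanism is known from the renormalisation of the axial anomaly~\cite{AJ,Larin}, from polarised photon structure functions~\cite{SUU} and from axion decays~\cite{BNT}. Its ultraviolet (UV) logarithm belongs to the two-loop running of the SMEFT, which is now available in full~\cite{Born}. To our knowledge, the eEDM that it generates has not been computed.

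In Section~\ref{sec:ff} we calculate the required two-loop form factor for arbitrary quark mass, and in Section~\ref{sec:de} we derive the eEDM from it. The result is proportional to $\kappa_e$, which equals one in the Lagrangian of~\cite{HH}. To cover the case $\kappa_e=0$ as well, we solve the two-loop matching problem of~\cite{HH} exactly in Section~\ref{sec:W}. The bounds are presented in Section~\ref{sec:disc}, and two appendices contain the integrations.

\section{Calculation}

As in~\cite{HH}, we take the QCD $\theta$ term to be removed by a Peccei--Quinn mechanism and set $\kappa_t=1$. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions and keep the Levi-Civita tensor outside the renormalisation procedure~\cite{Larin}. Momenta are Euclidean, and the usual factors $(\mu^2e^{\gamma_E})^\epsilon$ are implicit. Parameters $y,z,u$ are integrated over $[0,1]$. We write $\bar y=1-y$ and so on, $\eta=y\bar y$ and $x=m_t^2/m_h^2$.

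The operator~(\ref{eq:op}) mixes into $\phi^\dagger\phi\,\partial_\mu J_5^\mu$ with $J_5^\mu=\sum_q\bar q\gamma^\mu\gamma_5q$, which we keep in the basis. We assume that at $\mu=\Lambda$ the only non-zero CP-odd coefficient is $\CG$. The coefficient of the single logarithm below is tied to this boundary condition, while that of the double logarithm is scheme independent.\footnote{Integrating out a coloured fermion of mass $M$ with a pseudoscalar coupling gives an axial-current coefficient proportional to $1-2\ln(\mu^2/M^2)$~\cite{CKSB}. It vanishes at $\Lambda=e^{1/4}M$, so that $\Lambda$ is close to the physical mass in such models.}

\subsection{Two-loop Higgs-photon form factor}\label{sec:ff}

We need the matrix element of $\tilde GG$ between a soft photon and a photon of momentum $p$. Gauge invariance allows a single tensor structure, and we define
\beq\label{eq:Pidef}
\big\langle\tilde G^a_{\mu\nu}G^{a\,\mu\nu}\big\rangle=-\frac{3\alpha\alpha_s}{\pi^2}\sum_qQ_q^2\,\Pi_q(p^2)\,\big\langle\tilde F_{\mu\nu}F^{\mu\nu}\big\rangle_{\rm tree}\,.
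\eeq

Consider first the loop of a quark of mass $m$. It has two gluon legs $(k_{1,2},\varepsilon_{1,2})$ and a photon leg $(k_3=p,\varepsilon_3)$, and it is linear in a constant field $F$. We use the standard worldline representation~\cite{Schubert}, with proper time $T$ and vertex positions $u_i$. With $u_{ij}=u_i-u_j$, and with $T$ and the coupling scaled out of $F$, the Green functions are
\beq
\begin{split}
\dot{\cal G}_{ij}&={\rm sgn}\,u_{ij}-2u_{ij}+\big(2|u_{ij}|-2u_{ij}^2-\tfrac13\big)F\,,\\
T\,\ddot{\cal G}_{ij}&=2\delta(u_{ij})-2+2\,({\rm sgn}\,u_{ij}-2u_{ij})\,F\,,\\
{\cal G}^F_{ij}&={\rm sgn}\,u_{ij}-(1-2|u_{ij}|)\,F\,.
\end{split}
\eeq
Let $f_i=k_i\wedge\varepsilon_i$, where $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-b_\mu a_\nu$, and let $\tau_i=\sum_j\varepsilon_i\dot{\cal G}_{ij}k_j-\varepsilon_i{\cal G}^F_{ii}k_i$. The Wick contractions give the numerator
\beq
P=\tau_1\tau_2\tau_3-\sum_{\rm cyclic}\tau_3\Big[\varepsilon_1\ddot{\cal G}_{12}\varepsilon_2+\tfrac12{\rm tr}\big(f_1{\cal G}^F_{12}f_2{\cal G}^F_{21}\big)\Big]-{\rm tr}\big(f_1{\cal G}^F_{12}f_2{\cal G}^F_{23}f_3{\cal G}^F_{31}\big)\,.
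\eeq
The two orderings of the vertices contribute equally, so we take $u_{12}=z$ and $u_{23}=\bar zy$. Then $P$ is integrated with the measure $\bar z\,dy\,dz\,dT\,T^{1+\epsilon}e^{-T\Delta}$, where
\beq
\Delta=m^2+\bar z\,(z\ell^2+B)\,,\qquad \ell=k_1+yp\,,\qquad B=\eta\,p^2\,.
\eeq

Write the component of $k_1$ orthogonal to $p$ as $k_\perp n$, with $n^2=1$. The $\tilde GG$ vertex selects polarisations $\varepsilon_1=a$ and $\varepsilon_2=b$ that are orthonormal and orthogonal to $p$ and $n$. The projection on $\tilde FF$ is the sum over three configurations of $(\varepsilon_3,F)$. With $g=1-2z$ they give
\beq
\begin{split}
(n,\,a\wedge b):\quad&P/k_\perp=g(1-g)\,(k_1\!\cdot\!k_2-2/T)-g\,p^2\,,\\
(a,\,b\wedge n):\quad&P/k_\perp=\tfrac12(1+g^2)\big[(2\delta(u_{13})-2)/T+k_1\!\cdot\!p\big]+g\,k_2\!\cdot\!p\,,\\
(b,\,n\wedge a):\quad&P/k_\perp=\tfrac12(1+g^2)\big[(2\delta(u_{23})-2)/T+k_2\!\cdot\!p\big]+g\,k_1\!\cdot\!p\,.
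\end{split}
\eeq
The periodic delta functions have weight $1/2$ in each ordering. The summed vertex equals $-4k_\perp K\,g_s^2e^2Q_q^2/(4\pi)^{d/2}$ times the colour trace, with
\beq
K=\int\!dz\,(1-2z\bar z)\big(\Phi|_{y=0}+\Phi|_{y=1}\big)+\int\!dy\,dz\,\bar z\,\Big\{\big[2zg\,k_1\!\cdot\!k_2-\omega p^2\big]\Psi-4\bar z\,\Phi\Big\}\,.
\eeq
Here $\Phi=\Gamma(1+\epsilon)/\Delta^{1+\epsilon}$, $\Psi=-\partial\Phi/\partial\Delta$ and $\omega=3-6z+2z^2$.

Two integrations by parts simplify this expression. At $y=0,1$ the function $\Phi$ is symmetric under $z\leftrightarrow\bar z$, so $1-2z\bar z$ may be replaced by $\omega$. The first term then equals $-\int dy\,dz\,\omega\,\partial_y[(1-2y)\Phi]$. We add $0=-\int dy\,dz\,\partial_z(2z\bar z\Phi)$ and use
\beq
\begin{gathered}
\partial_y\Delta=\bar z\,\big[2z\,\ell\!\cdot\!p+(1-2y)p^2\big]\,,\qquad \partial_z\Delta=g\ell^2-B\,,\\
k_1\!\cdot\!k_2=B-\ell^2-(1-2y)\,\ell\!\cdot\!p\,.
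\end{gathered}
\eeq
All terms containing $\Phi$ cancel, leaving
\beq\label{eq:K}
K=4\int\!dy\,dz\,\bar z^3\,\big[z(1-2y)\,\ell\!\cdot\!p-3B\big]\,\Psi\,.
\eeq
For large $m$ this tends to $-8p^2/(15m^4)$, which is the value implied by the Euler--Heisenberg Lagrangian.

We now close the gluon loop. The colour sum gives a factor $4$. Projecting on the antisymmetric structure in $d$ dimensions gives the weight $-k_\perp\binom{d-2}{2}/\big[3\binom{d-1}{3}\big]=-k_\perp/(d-1)$. An insertion of $2k_\perp^2/(d-1)$ raises the dimension of the integral by two, so that
\beq
\Pi_q^{\rm bare}=-\frac16\int\!\frac{d^{d+2}k_1}{\pi^{d/2+1}}\,\frac{K}{k_1^2k_2^2}\,.
\eeq
The UV divergence is contained in the $B$ term of~(\ref{eq:K}) with $k_1^2k_2^2$ replaced by $\ell^4$. This part integrates to
\beq\label{eq:bare}
\Pi_q^{(1),\,{\rm bare}}=\frac{2\,\Gamma(1+2\epsilon)}{(1-\epsilon)(2-\epsilon)}\int\!dy\,dz\,\frac{B\,z^{\epsilon-1}\,\bar z^{2+\epsilon}}{(m^2+\bar zB)^{1+2\epsilon}}\,.
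\eeq
The renormalised operator $\tilde GG$ contains the counterterm $2\alpha_s/(\pi\epsilon)\,\partial_\mu J_5^\mu$~\cite{Larin,CKSB}. Its one-loop triangle graph adds $-\Gamma(\epsilon)\int dy\,B/(m^2+B)^{1+\epsilon}$ to $\Pi_q$. This cancels the pole of~(\ref{eq:bare}) for every $m$, which checks the normalisation. With $\rho=B/m^2$ we obtain $\Pi_q=\Pi_q^{(1)}+\Pi_q^{(2)}$, where
\beq\label{eq:Pi}
\begin{split}
\Pi_q^{(1)}&=\int\!dy\,\left\{\frac{\rho}{1+\rho}\left(\ln\frac{\mu^2}{m^2}+\frac32\right)-1-\left(1-\frac1\rho\right)\ln(1+\rho)\right\},\\
\Pi_q^{(2)}&=-\frac23\int\!dy\,dz\int\!\frac{d^6\ell}{\pi^3}\,\frac{\bar z^3}{\Delta^2}\left[\frac{z(1-2y)\,\ell\!\cdot\!p-3B}{k_1^2k_2^2}+\frac{3B}{\ell^4}\right].
\end{split}
\eeq
The second term is finite and independent of $\mu$. Both terms vanish for $m\to\infty$, as decoupling requires.

For $m\to0$ the first term becomes $\ln(\mu^2/p^2)+5/2$, and Appendix~\ref{app:A} shows that the second becomes $4/9-4\zeta_3/3$. A massless quark therefore gives
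\beq\label{eq:Pi0}
\Pi_0(p^2)=\ln\frac{\mu^2}{p^2}+c\,,\qquad c=\frac{53}{18}-\frac43\,\zeta_3\simeq1.342\,.
\eeq
The massless matrix element in a different configuration, with no momentum flowing through the operator, was computed in~\cite{SUU}. The combination $6c=53/3-8\zeta_3$ is familiar from that context.

\subsection{Three-loop contribution to the electron EDM}\label{sec:de}

The gluons of~(\ref{eq:op}) must end on a quark loop, which takes two loops. At least one Higgs leg of the operator must propagate, because a $\theta$ term has no perturbative effect. At three loops this block is therefore joined to the electron by the Higgs boson and one further boson. If the external photon is emitted by the electron, the block mixes $h$ with a longitudinal $Z$ boson, and the graph is suppressed by $m_e^2/m_h^2$. If the photon is emitted by the quark loop, charge conjugation requires the further boson to couple to a vector current. Only Barr--Zee graphs with $h\gamma$ or $hZ$ exchange remain, and both involve the form factor~(\ref{eq:Pidef}).

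A local interaction $-e^2\phi^\dagger\phi\,\tilde F_{\mu\nu}F^{\mu\nu}C_\gamma$ gives $|d_e/e|=(\alpha/\pi)\,m_e|\kappa_eC_\gamma|\int dp^2/(p^2+m_h^2)$ through $h\gamma$ exchange~\cite{MPR,Cir}. Inserting~(\ref{eq:Pidef}) under this integral and adding $Z$ exchange, we find
\beq\label{eq:de}
\left|\frac{d_e}{e}\right|=\frac{3\alpha\alpha_s^2}{\pi^3}\,m_e\,\big|\kappa_e\,\CG\,S\big|\,,\qquad
S=\sum_q\int\!dp^2\,\frac{\Pi_q(p^2)}{p^2+m_h^2}\left[Q_q^2+\frac{Z_q\,p^2}{p^2+m_Z^2}\right].
\eeq
Here $Z_q=Q_q\,(T_q^3/2-Q_qs_w^2)(1/4-s_w^2)/(s_w^2c_w^2)$, with $s_w$ and $c_w$ the sine and cosine of the weak mixing angle. No quark Yukawa coupling appears.

We set $\mu=\Lambda$ and $L=\ln(\Lambda^2/m_h^2)$. The overall divergence of $S$ renormalises the electron dipole operator. At large $p^2$ the integrand depends on no scale other than $\Lambda$, so different subtractions at this scale differ by a pure number. We may therefore extract the logarithms by cutting the integral at $p^2=e^c\Lambda^2$. Up to powers of $1/\Lambda^2$, a massless quark gives
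\beq\label{eq:S0}
\int_0^{e^c\Lambda^2}\!\!dp^2\,\frac{\Pi_0(p^2)}{p^2+m_h^2}=\frac12\,(L+c)^2+\frac{\pi^2}{6}\,.
\eeq
For the top quark one adds the convergent integral of $\Pi_t-\Pi_0$. By~(\ref{eq:Pi}), the coefficient of $\ln\Lambda^2$ in this difference is $-\int dy/(1+\rho)$. It integrates to $-f_1(x)$, where
\beq
f_1(x)=\int\!dy\,\frac{x}{x-\eta}\,\ln\frac{x}{\eta}
\eeq
is the usual pseudoscalar Barr--Zee function~\cite{BZ,BHZ}. The other quark masses and the non-perturbative region of small $p^2$ give corrections suppressed by $1/m_h^2$, which we neglect.

The $Z$ term follows by partial fractions. With $r_Z=m_Z^2/(m_h^2-m_Z^2)$, our result is
\beq\label{eq:S}
\begin{split}
S={}&\frac56\,L^2+\left[\frac{265}{54}-\frac{20}{9}\,\zeta_3-\frac49\,f_1(x)\right]L+S_Z+\delta\,,\\
S_Z={}&\sum_qZ_q\left[\frac{L^2}{2}+\Big(c-r_Z\ln\frac{m_h^2}{m_Z^2}\Big)L\right]-Z_t\left[(1+r_Z)f_1(x)-r_Zf_1\Big(\frac{m_t^2}{m_Z^2}\Big)\right]L\,.
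\end{split}
\eeq
The term $\delta$ is independent of $\Lambda$. It is of the same order as the model-dependent three-loop threshold correction to the electron dipole at $\Lambda$, and we do not determine it.

The chain considered in~\cite{Chien} corresponds to the $f_1$ term in the first line of~(\ref{eq:S}). It has one logarithm fewer than the leading term, and the opposite sign.

\subsection{Two-loop contribution to the Weinberg operator}\label{sec:W}

We next compute the coefficient in ${\cal L}=-\frac{g_s}{3}f^{abc}\tilde G^a_{\mu\nu}G^{b\,\nu\rho}G^{c\,\mu}_{\rho}\,C_{3\tilde G}$~\cite{Weinberg}. This is the only CP-odd gluonic operator of dimension six, so we may use a background field with $D_\sigma G_{\sigma\rho}=0$. In this subsection $G_{\mu\nu}=[D_\mu,D_\nu]$ and $W_{\sigma\rho}=[G_{\sigma\lambda},G_{\lambda\rho}]$. The Bianchi identity gives $D^2G_{\sigma\rho}=-2W_{\sigma\rho}$.

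A Higgs boson of momentum $p$ induces a colour current through the top-quark loop. With $k=ip$, the relevant part of this current is proportional to
\beq
j_\rho=\big[A_1+A_2\,k\!\cdot\!D+A_3\,(k\!\cdot\!D)^2\big]k_\sigma G_{\sigma\rho}+A_4\,k_\sigma W_{\sigma\rho}\,.
\eeq
The coefficients are derived in Appendix~\ref{app:B}. In terms of $M^2=m_t^2+\eta p^2$ they read
\beq\label{eq:A}
(A_1,A_2,A_3,A_4)=\frac{3m_t^2}{2}\int\!dy\left(\frac{1-2\eta}{M^2},\ \frac{\eta-\frac43\eta^2}{M^4},\ \frac{4(\eta^2-\eta^3)}{3M^6},\ \frac{\frac16-\eta+\eta^2}{M^4}\right).
\eeq
The current sources a gluon field $a_\nu$ through $(k+D)^2a_\nu+2[G_{\nu\mu},a_\mu]=j_\nu$. The operator~(\ref{eq:op}) absorbs this field through the vertex $\tilde G_{\mu\nu}k_\mu a_\nu$. The $D^2$ and commutator terms cancel when acting on $k_\sigma G_{\sigma\nu}$. The part of $a_\nu$ of dimension four in the background is thus
\beq
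a_\nu=\left(\frac{4A_1}{k^6}-\frac{2A_2}{k^4}+\frac{A_3}{k^2}\right)(k\!\cdot\!D)^2k_\sigma G_{\sigma\nu}+\frac{A_4}{k^2}\,k_\sigma W_{\sigma\nu}\,.
\eeq
The angular average of $k_\mu(k\!\cdot\!D)^2k_\sigma G_{\sigma\nu}$ is $-3k^4W_{\mu\nu}/[d(d+2)]$. In four dimensions this leads to
\beq\label{eq:w}
C_{3\tilde G}=\frac{\alpha_s^2}{8\pi^2}\,\CG\int\!dp^2\,\frac{w(p^2)}{p^2+m_h^2}\,,\qquad w=4A_1+2p^2(A_2+A_4)+p^4A_3\,,
\eeq
where $w(0)=4$ and $w(\infty)=1$. We have fixed the prefactor from the UV logarithm. It must equal the one-loop mixing into the top-quark chromoelectric dipole, $\tilde d_t/m_t\supset(\alpha_s/\pi)\,\CG\ln\mu^2$, times the threshold factor $\alpha_s/(8\pi)$~\cite{Cir}.

Only $A_4$ contributes to $w(\infty)$. In $d$ dimensions its limit carries the factor $\Gamma(1+\epsilon)\,m_t^{-2\epsilon}$, which also multiplies the counterterm graph with the dipole $\bar t\sigma^{\mu\nu}\tilde G_{\mu\nu}t$. The remaining factor is $(4/d)\,\Gamma(\epsilon)\,m_h^{-2\epsilon}/(1-\epsilon)$. After subtraction, the constant part of $w$ therefore gives $\ln(\mu^2/m_h^2)+3/2$.

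The rest is finite. For $-1<{\rm Re}\,\sigma<0$, its Mellin transform in $r=p^2/m_t^2$ reduces to beta functions:
\beq
\int_0^\infty\!\frac{dr}{r^{1+\sigma}}\,(w-1)=-\frac{\pi\,N(\sigma)}{\sin\pi\sigma}\,,\qquad
N(\sigma)=\frac{\Gamma(1+\sigma)^2}{\Gamma(2+2\sigma)}\,\frac{18-8\sigma-5\sigma^2+3\sigma^3}{6+4\sigma}\,.
\eeq
Its contribution to the integral in~(\ref{eq:w}) is $\int\frac{d\sigma}{2\pi i}\,(\pi/\sin\pi\sigma)^2N(\sigma)\,x^{-\sigma}$. For $x>1/4$ we close the contour to the right and obtain
\beq\label{eq:C3}
\begin{split}
C_{3\tilde G}&=\frac{\alpha_s^2}{8\pi^2}\,\CG\left[\ln\frac{\mu^2}{m_h^2}+\frac32+\sum_{n=0}^\infty\frac{N(n)\ln x-N'(n)}{x^n}\right]\\
&=\frac{\alpha_s^2}{8\pi^2}\,\CG\left[\ln\frac{\mu^2}{m_h^2}+\frac{65}{6}+3\ln x+\frac1x\left(\frac{383}{900}+\frac{2}{15}\ln x\right)+\ldots\right],
\end{split}
\eeq
where $\mu$ is the scale at which the top-quark dipole coefficient vanishes.

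At $\mu=m_h$ the numbers $65/6$, $383/900$ and $2/15$ agree with the diagrammatic expansion of~\cite{HH}. That reference has $2\ln x$ where we find $3\ln x$. Our value is forced by the two limits of $w$, which imply the logarithms $4\ln x+\ln(\mu^2/m_t^2)$. One would obtain $2\ln x$ by omitting the factor $(\mu^2/m_t^2)^\epsilon$ of the counterterm graph.

\section{Discussion}\label{sec:disc}

We use $m_h=125$~GeV, $m_t=163$~GeV, $\alpha=1/128$ and $s_w^2=0.231$, for which $f_1(x)\simeq2.77$. Equation~(\ref{eq:S}) then becomes
\beq
S\simeq0.853\,L^2+1.01\,L+\delta\,.
\eeq
For the customary choice $\Lambda=1$~TeV~\cite{Chien,Cir} this equals $19.0+\delta$. The double logarithm arises as $\int_{m_h^2}^{\Lambda^2}d\ln p^2\int_{p^2}^{\Lambda^2}d\ln\mu^2\,\alpha_s^2(\mu)$. We therefore evaluate $\alpha_s$ at the centroid of this region, $(\Lambda^2m_h)^{1/3}=500$~GeV, where $\alpha_s\simeq0.095$. This gives
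\beq\label{eq:num}
\left|\frac{d_e}{e}\right|=2.2\,(1\pm0.26)\,\big(1^{+0.17}_{-0.13}\big)\,(1\pm0.10)\,\big|\kappa_e\CGb\big|\cdot10^{-26}\,{\rm cm}\,.
\eeq
The three errors are estimates of uncomputed terms. The first corresponds to $|\delta|\le5$. For comparison, the non-logarithmic terms in~(\ref{eq:S0}) amount to $+3.1$ for the five light flavours, and would strengthen the bound. The second error comes from varying the scale of $\alpha_s$ by a factor of two. The third allows for four-loop electroweak logarithms, whose natural size is $3y_t^2L/(16\pi^2)\simeq7\%$. No hadronic matrix element enters.\footnote{The molecular measurement is sensitive to $d_e+0.9\cdot10^{-20}\,C_S\,e\,{\rm cm}$, where $C_S$ is the scalar electron-nucleon coupling~\cite{Ardu}. Higgs exchange gives $|C_S|\simeq2\cdot10^{-8}\,|\tilde\kappa_e|$, with $\tilde\kappa_e$ the loop-induced pseudoscalar electron Yukawa coupling. Even for $|\tilde\kappa_e|=|\CGb|$ this is about 1\% of~(\ref{eq:num}) at $\kappa_e=1$.}

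Following the conservative approach of~\cite{HH}, we move all three factors to their lower edges at once. This leaves $1.24\cdot10^{-26}\,{\rm cm}\,|\kappa_e\CGb|$. The measurement $d_e=(-1.3\pm2.0\pm0.6)\cdot10^{-30}\,e\,{\rm cm}$~\cite{JILA} corresponds to $|d_e/e|<4.8\cdot10^{-30}\,{\rm cm}$ at 95\%~CL for Gaussian errors. We arrive at
\beq\label{eq:bound}
\big|\kappa_e\,\CGb\big|<3.9\cdot10^{-4}\,,
\eeq
independently of the light-quark Yukawa couplings. The central value of~(\ref{eq:num}) would give $2.2\cdot10^{-4}$. Table~\ref{tab} compares~(\ref{eq:bound}) with other limits.

\begin{table}[t]
\centering
\begin{tabular}{llc}
\hline
Probe & Condition & Limit on $|\CGb|$\\
\hline
nEDM~\cite{HH} & $\kappa_{u,d}=0$ & $2.9\cdot10^{-2}$\\
nEDM~\cite{HH}, with the data of~\cite{Abel} & $\kappa_{u,d}=0$ & $1.8\cdot10^{-2}$\\
nEDM~\cite{HH}, with the data of~\cite{Abel} & $\kappa_{u,d}=1$ & $6\cdot10^{-4}$\\
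nEDM projection~\cite{HH} & $\kappa_{u,d}=0$ & $8.0\cdot10^{-4}$\\
HL-LHC projection for $h+2j$~\cite{Bern} & & $9.2\cdot10^{-4}$\\
eEDM, top chain~\cite{Chien}, with the data of~\cite{JILA} & $\kappa_e=1$ & $1.3\cdot10^{-3}$\\
eEDM, this work, central & $\kappa_e=1$ & $2.2\cdot10^{-4}$\\
eEDM, this work, conservative & $\kappa_e=1$ & $3.9\cdot10^{-4}$\\
\hline
\end{tabular}
\caption{\label{tab}Single-operator limits at 95\%~CL. The nEDM entries include hadronic uncertainties. The eEDM entries refer to $\Lambda=1$~TeV.}
\end{table}

For $\kappa_e=1$, the limit~(\ref{eq:bound}) is about 75 times stronger than~(\ref{eq:HH}), and 45 times stronger than its update. It is already a factor of two below the nEDM and high-luminosity LHC (HL-LHC) projections discussed in~\cite{HH}. It is also below the conservative nEDM limit for SM-like light quarks. In that case the mercury EDM gives a smaller number, $5.3\cdot10^{-5}$, but only if hadronic and nuclear uncertainties are ignored~\cite{Cir}.

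Higgs rates provide a further comparison. In the heavy-top limit, (\ref{eq:op}) multiplies the gluon-fusion cross section by $1+(48\pi^2\CGb)^2$. An excess of 10\%, roughly the reach of present combinations~\cite{CMS}, corresponds to $|\CGb|\simeq7\cdot10^{-4}$. The limit~(\ref{eq:bound}) restricts this excess to less than 3.5\%.

If the electron Yukawa coupling vanishes too, one must rely on~(\ref{eq:C3}). Its square bracket equals $12.7$ for $\mu=m_h$, compared with $12.2$ in~\cite{HH}. For $\mu=1$~TeV the known dipole logarithm raises it to $16.9$. We combine this value with the hadronic input and error treatment of~\cite{HH}, and with $|d_n/e|<2.2\cdot10^{-26}\,{\rm cm}$ from the data of~\cite{Abel}. The result is
\beq
|\CGb|<1.3\cdot10^{-2}\,.
\eeq
The eEDM is thus the stronger of the two probes whenever $|\kappa_e|\gtrsim0.03$.

Like~(\ref{eq:HH}), these limits assume that no other CP-odd operator cancels the effect of~(\ref{eq:op}). Under this assumption, suppressing the light-quark Yukawa couplings does not suffice to evade the EDM constraints on CP-violating Higgs-gluon interactions. The electron Yukawa coupling has to be suppressed as well.

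\appendix

\section{Case of massless quarks}\label{app:A}

Here we evaluate $\Pi^{(2)}_q$ at $m=0$. We have $\bar yk_1^2+yk_2^2=\ell^2+B$, and the integrand is symmetric under $y\leftrightarrow\bar y$, $k_1\leftrightarrow k_2$. We may therefore replace $1/(k_1^2k_2^2)$ by $2y/[k_1^2(\ell^2+B)]$. Put $s=\ell^2/B$, $r=y/\bar y$ and $\xi=\min(s/r,r/s)$. The six-dimensional angular averages are
\beq
\Big\langle\frac{B}{k_1^2}\Big\rangle=\frac{1-\xi/3}{\max(s,r)}\,,\qquad
\Big\langle\frac{2y\,\ell\!\cdot\!p}{k_1^2}\Big\rangle=\frac{2\xi-\xi^2}{3}\,.
\eeq
The $z$ integrals give
\beq
\begin{split}
U(s)&=\int\!\frac{dz\,s\bar z}{(1+zs)^2}=1-\frac{\ln(1+s)}{s}\,,\\
V(s)&=\int\!\frac{dz\,sz\bar z}{(1+zs)^2}=\frac{(s+2)\ln(1+s)-2s}{s^2}\,.
\end{split}
\eeq
The $y$ integrals at fixed $s$, split at $r=s$, produce the same functions. With $\hat U=U(1/s)$ and $\hat V=V(1/s)$ they are
\beq
\int\!dy\,2y\Big\langle\frac{B}{k_1^2}\Big\rangle=\frac23\Big(\frac Us+\hat U\Big)\,,\qquad
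\int\!dy\,(1-2y)\Big\langle\frac{2y\,\ell\!\cdot\!p}{k_1^2}\Big\rangle=\frac23\big(\hat V-V\big)\,.
\eeq
Since $d^6\ell/\pi^3\to\ell^4d\ell^2/2$, it follows that $\Pi_0^{(2)}=\frac29(I_2-I_1)+\frac23I_3$, where
\beq
I_1=\int_0^\infty\!\!ds\,\frac{sV\hat V}{1+s}\,,\quad
I_2=\int_0^\infty\!\!ds\,\frac{sV^2}{1+s}\,,\quad
I_3=\int_0^\infty\!\!ds\,U\left[\frac{U+s\hat U}{1+s}-\frac{3}{2s}\right].
\eeq

Let $t=s/(1+s)$ and $\lambda=-\ln\bar t$. In $I_1$ we exchange $t\leftrightarrow\bar t$ and expand the first factor in powers of $t$. In $I_2$ we integrate the terms $(4/t^3-4/t^2)\lambda^2$ by parts. This gives
\beq
\begin{split}
I_1&=-\int_0^1\!dt\,\frac{(2-t)\lambda-2t}{t^3}\,\big[(1+t)\ln t+2\bar t\,\big]=\sum_{n\ge2}\frac{1}{n^3(n^2-1)}=\frac54-\zeta_3\,,\\
I_2&=\int_0^1\!dt\,\frac{[(2-t)\lambda-2t]^2}{t^3}=2+\int_0^1\!dt\left[\frac{\lambda^2}{t}-\frac{4(\lambda-t)}{t^2}\right]=2\zeta_3-2\,.
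\end{split}
\eeq
The last integral splits into three convergent pieces,
\beq
I_3=\int_0^1\!dt\,U\left[-\frac{\lambda}{t}-\frac{3}{2t}+\frac{1}{\bar t}\Big(\frac{t\,\hat U}{\bar t}-\frac12\Big)\right],\qquad U=1-\frac{\bar t\lambda}{t}=\sum_{n\ge1}\frac{t^n}{n(n+1)}\,.
\eeq
The first two equal $\zeta_2-2\zeta_3$ and $\frac32(1-\zeta_2)$. After $t\leftrightarrow\bar t$, the third becomes
\beq
-2\sum_{n\ge1}\frac{1}{n(n+1)(n+2)}\Big(\frac1n-\sum_{j>n}\frac1{j^2}\Big)=\frac{\zeta_2}{2}-\zeta_3+\frac14\,.
\eeq
Hence $I_3=7/4-3\zeta_3$ and $\Pi_0^{(2)}=4/9-4\zeta_3/3$.

\section{Colour current induced by the Higgs boson}\label{app:B}

We derive~(\ref{eq:A}) from the heat kernel of $-D^2-\frac12\gamma_\mu\gamma_\nu G_{\mu\nu}+m_t^2(1+2h/v)$. The current at the origin is an average over paths $X(u)$ with $X(0)=X(1)=0$ and covariance $2T[\min(u,u')-uu']$. A Higgs insertion at $u=y$ supplies the factor $e^{-T\eta p^2}$ and shifts the paths by $k\chi(u)$, where $\chi=2T[\min(u,y)-uy]$.

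Let $\hat G$ be the field strength at $X(u)$, joined to both ends of the path by Wilson lines. Varying the spin term and the term $D^2$ with respect to the gluon field gives
\beq\label{eq:j}
j_\rho=\frac{3m_t^2}{2}\int_0^\infty\!\!dT\!\int\!dy\,du\,e^{-TM^2}\Big\langle(k+D)_\sigma\Big[\hat G_{\sigma\rho}+\frac T2W_{\sigma\rho}\Big]-\frac{1-2u}{T}\,\dot X_\sigma\hat G_{\sigma\rho}\Big\rangle\,.
\eeq
The normalisation is such that $A_1(0)=1$, and the explicit $W$ comes from two spin insertions. We have dropped terms that are proportional to $k_\rho$ or symmetric in colour, since they cannot produce the Weinberg operator.

Expanding $G$ along the mean path and using $\int du\,\chi^n=(2T\eta)^n/(n+1)$, one finds that $k_\sigma G_{\sigma\rho}$ is multiplied by
\beq
1-2\eta+T\big(\eta-\tfrac43\eta^2\big)\,k\!\cdot\!D+\tfrac23T^2(\eta^2-\eta^3)\,(k\!\cdot\!D)^2\,.
\eeq
The $T$ integration yields $A_1$, $A_2$ and $A_3$.

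It remains to collect the coefficient of $k_\sigma W_{\sigma\rho}$. The first term of~(\ref{eq:j}) gives three contributions. The explicit $W$ gives $T/2$, the fluctuation term $\frac T6D^2G$ gives $-T/3$, and the identity $D_\sigma(k\!\cdot\!D)G_{\sigma\rho}=-k_\sigma W_{\sigma\rho}$ gives $-T\eta$.

We evaluate $\langle\dot X_\sigma\hat G_{\sigma\rho}\rangle$ in Fock--Schwinger gauge. The second-order Taylor term of $G$ and the Wilson lines contribute, respectively,
\beq
-T\Big[2u\bar u\,\dot\chi+\tfrac12(1-2u)\chi\Big]\,,\qquad
T\Big[\int\!du'\,{\rm sgn}(u'-u)\,\chi(u')-\tfrac12(1-2u)\chi\Big]\,.
\eeq
Multiplying their sum by $-(1-2u)/T$ and integrating by parts gives $\int du\,(6u\bar u-1)\chi=T\eta^2$. The total is $T(\frac16-\eta+\eta^2)$, which yields $A_4$.

\end{document}
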